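\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An elementary proof of the uncertainty principle\\
  for far field translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The stability theory of Griesmaier and Sylvester for far field
  splitting in two dimensions rests on an uncertainty principle for
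  the far field translation operator. Its original proof depends on
  Landau's uniform bound for Bessel functions. We prove the principle,
  with the same constant and in the same generality, from one
  integration by parts, the Cauchy--Schwarz inequality and one
  elementary integral. The argument treats all orders and all
  distances at once and uses no theory of Bessel functions. We also
  deduce the improved principle for far fields of low order from
  Parseval's identity, and show that its separation hypothesis can be
  dropped.
\end{abstract}

{\small\noindent
  Mathematics subject classifications (MSC2020): 35R30, (33C10, 42A16)
  \\\noindent
  Short title: Uncertainty principle for far field translation
}

\section{Introduction}
\label{sec:Introduction}
An uncertainty principle can be read as a bound on the angle between
two subspaces: a signal that is sparse in time is almost orthogonal to
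any signal that is sparse in frequency (cf.\ \cite{DonSta89}).
Griesmaier and Sylvester \cite{GriSyl} found a principle of this kind
in the inverse source problem for the Helmholtz equation in the plane.
If $T_c$ describes the effect on a far field of shifting its source by
$c\in\R^2$, and if the Fourier coefficients of two far fields $\alpha$
and $\beta$ are supported in $W_1$ and $W_2$, then
\begin{equation}
  \label{eq:Intro}
  |\langle\alpha,T_c\beta\rangle|
  \,\le\, \frac{\sqrt{|W_1||W_2|}}{|c|^{1/3}}\,\|\alpha\|_2\|\beta\|_2\,.
\end{equation}
This is theorem~4.1 of \cite{GriSyl}, the main tool in their analysis
of \emph{far field splitting}. Their theorem~4.6 replaces $|c|^{1/3}$
by $|c|^{1/2}$ when only low Fourier modes are present.

For far fields consisting of a single mode each, \eqref{eq:Intro} says
that the Bessel functions of integer order satisfy
\begin{equation}
  \label{eq:IntroBessel}
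  |J_n(r)| \,\le\, r^{-1/3}\,, \qquad n\in\Z\,,\; r>0\,,
\end{equation}
and the general case follows from this by H\"older's inequality. The
whole difficulty therefore lies in \eqref{eq:IntroBessel}, which must
be proved uniformly in $n$ and with constant one. In \cite{GriSyl} it
is taken from Landau \cite{Lan00}, and the improved principle is
derived from a second external estimate, due to Krasikov \cite{Kra06}.

We give direct proofs of both principles. For \eqref{eq:IntroBessel}
we integrate by parts once, over the whole circle. After an
application of the Cauchy--Schwarz inequality, the remaining integrals
can be evaluated exactly, and the inequality between the arithmetic
and geometric means produces the constant one. The usual distinction
between the regimes $|n|<r$, $|n|\approx r$ and $|n|>r$ never arises,
and neither do differential equations, asymptotic expansions or
numerical evaluations.

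Landau's theorem is stronger than \eqref{eq:IntroBessel}. It covers
all real orders $\nu\ge0$ and gives the optimal constant
$0.7857\ldots$, by a study of how the values of Bessel functions at
stationary points vary with the order.\footnote{The value $0.6749$
  quoted in \cite{GriSyl} belongs to Landau's other bound, in terms of
  $\nu^{-1/3}$. This does not affect \eqref{eq:Intro}.}
We do not recover that constant, and \eqref{eq:Intro} does not need
it. Other explicit bounds have been obtained from Bessel's
differential equation by means of Sonin's function, with separate
arguments on the two sides of the turning point (see \cite{Kra14}).
Van der Corput's lemma gives \eqref{eq:IntroBessel} up to a constant
factor, as is well known from the discrete Schr\"odinger equation
(see \cite{SteKev05}, and \cite{Rog05} for explicit constants in that
lemma), but we know of no version of it that yields the factor one.
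Integration by parts with a regularized reciprocal of the derivative
of the phase is a standard device for oscillatory integrals. What we
add is the exact evaluation that follows it. Our proof of the improved
principle uses a variant of the classical expansion of the Tur\'an
determinant $J_n^2-J_{n-1}J_{n+1}$ as a sum of squares
(cf.\ \cite{Sza50,ThiNan51} and \cite[lemma~A.2]{GriSyl}).

Section~\ref{sec:FarFields} fixes the notation and recalls the
reduction to Bessel functions. The two uncertainty principles are
proved in section~\ref{sec:Uncertainty}, and
section~\ref{sec:Corollary} records the consequence for least squares
splitting. The few textbook identities that we use are verified in
appendix~\ref{app:Identities}.

\section{Far fields and their translations}
\label{sec:FarFields}
At wave number one, the \emph{far field} of a compactly supported
source in $\R^2$ is the restriction of its Fourier transform to $S^1$.
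Shifting the source acts on the far field through the unitary
\emph{translation operator}
\begin{equation*}
  T_c:\,L^2(S^1)\to L^2(S^1)\,, \qquad
  (T_c\alpha)(\theta) \,:=\, e^{\rmi c\cdot\theta}\alpha(\theta)\,.
\end{equation*}
With $\theta=(\cos t,\sin t)$ we write
$\alpha=\sum_{n}\alpha_n e^{\rmi nt}/\sqrt{2\pi}$, so that
$\|\alpha\|_2^2=\sum_n|\alpha_n|^2$, and we put
$\|\alpha\|_{l^1}:=\sum_n|\alpha_n|$. The space $l^2(-N,N)$ consists
of all $\alpha$ with $\alpha_n=0$ for $|n|>N$.

Throughout, $\int\cdots\dmu$ denotes the mean value over
$t\in[-\pi,\pi]$. We take
\begin{equation}
  \label{eq:DefJ}
  J_n(r) \,:=\, \int e^{\rmi(r\sin t-nt)}\dmu\,, \qquad
  n\in\Z\,,\; r>0\,,
\end{equation}
as the definition of the Bessel functions; these numbers are real. If
$c\ne0$ has polar angle $\varphi_c$, the substitution
$t\mapsto t+\varphi_c-\frac\pi2$ shows that
\begin{equation*}
  \int e^{\rmi c\cdot\theta}e^{-\rmi nt}\dmu
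  \,=\, \rmi^n e^{-\rmi n\varphi_c}J_n(|c|)\,.
\end{equation*}
Hence, as in \cite{GriSyl}, if the coefficients of $\alpha$ and
$\beta$ are supported in finite sets $W_1$ and $W_2$, then
\begin{equation}
  \label{eq:Reduction}
  |\langle\alpha,T_c\beta\rangle|
  \,\le\, \sum_{m\in W_1}\sum_{n\in W_2}
  |\alpha_m||\beta_n||J_{m-n}(|c|)|
  \,\le\, \max_{m\in W_1,\,n\in W_2}|J_{m-n}(|c|)|\,
  \sqrt{|W_1||W_2|}\,\|\alpha\|_2\|\beta\|_2\,.
\end{equation}

The proof of \eqref{eq:Intro} requires only one further fact. For
$z\in\C\setminus[-r,r]$,
\begin{equation}
  \label{eq:Integral}
  \int\frac{\mathrm{d}\mu}{z-r\cos t} \,=\, \frac1w\,,
  \qquad \text{where $w$ is one of the square roots of $z^2-r^2$}\,.
\end{equation}
For the improved principle we use instead the following identities, in
which $J_k=J_k(r)$:
\begin{equation}
  \label{eq:Identities}
  J_{-k}=(-1)^kJ_k\,,\qquad
  r(J_{k-1}+J_{k+1})=2kJ_k\,,\qquad
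  \sum_{k\in\Z}J_k^2=1\,,\qquad
  \sum_{k\in\Z}k^2J_k^2=\frac{r^2}2\,.
\end{equation}

\section{Two uncertainty principles}
\label{sec:Uncertainty}
We begin with the main result, which is theorem~4.1 (equivalently,
theorem~4.3) of \cite{GriSyl}.

\begin{theorem}[Griesmaier, Sylvester]
  \label{th:Main}
  Suppose that $\alpha,\beta\in L^2(S^1)$ satisfy
  $\supp\{\alpha_n\}\subseteq W_1$ and $\supp\{\beta_n\}\subseteq W_2$
  for some $W_1,W_2\subseteq\Z$. Then, for every $c\in\R^2$,
  \begin{equation*}
    |\langle\alpha,T_c\beta\rangle|
    \,\le\, \frac{\sqrt{|W_1||W_2|}}{|c|^{1/3}}\,
    \|\alpha\|_2\|\beta\|_2\,.
  \end{equation*}
\end{theorem}

Here and below, a right hand side is read as $+\infty$ if $c=0$ or if
one of the index sets is infinite. The work is done in the next lemma.

\begin{lemma}
  \label{lm:Third}
  For all $n\in\Z$ and $r>0$ we have $|J_n(r)|\le r^{-1/3}$.
\end{lemma}

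\begin{proof}
  Put
  \begin{equation*}
    \phi(t):=r\sin t-nt\,, \qquad
    \lambda:=\sqrt2\,r^{1/3}\,, \qquad
    h:=\frac1{\lambda^2+\phi'^2}\,.
  \end{equation*}
  We insert $1=\lambda^2h+(\phi'h)\phi'$ into \eqref{eq:DefJ} and
  integrate the second term by parts. Since $e^{\rmi\phi}$ and
  $\phi'h$ are $2\pi$-periodic,
  \begin{equation*}
    J_n(r) \,=\, \int\bigl(\lambda^2h+\rmi(\phi'h)'\bigr)
    e^{\rmi\phi}\dmu\,.
  \end{equation*}
  The function $(\phi'h)'=\phi''(\lambda^2-\phi'^2)h^2$ is real and
  has modulus at most $|\phi''|h$. So the integrand has modulus at
  most $h\sqrt{\lambda^4+\phi''^2}$, and the Cauchy--Schwarz
  inequality gives
  \begin{equation}
    \label{eq:AB}
    J_n^2(r) \,\le\, A(\lambda^4A+B)\,, \qquad\text{where}\qquad
    A:=\int h\dmu\,,\quad B:=\int h\,r^2\sin^2t\dmu\,.
  \end{equation}

  To evaluate $A$ and $B$, let $z:=n+\rmi\lambda$ and let
  $w=u+\rmi v$ be as in \eqref{eq:Integral}. Because
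  $r^2\sin^2t=(z-r\cos t)(z+r\cos t)-w^2$, we have
  \begin{equation*}
    \int\frac{\mathrm{d}\mu}{z-r\cos t}\,=\,\frac1w
    \qquad\text{and}\qquad
    \int\frac{r^2\sin^2t}{z-r\cos t}\dmu\,=\,z-w\,.
  \end{equation*}
  The imaginary part of $(z-r\cos t)^{-1}$ is $-\lambda h$. Therefore
  $\lambda A=v/|w|^2$ and $\lambda B=v-\lambda$, and in particular
  $v\ge\lambda$. In terms of the nonnegative numbers
  $x:=u^2+\lambda^2$ and $y:=v^2-\lambda^2$, whose sum is $|w|^2$,
  \eqref{eq:AB} becomes
  \begin{equation}
    \label{eq:xy}
    J_n^2(r)
    \,\le\, \frac{\lambda^2v^2}{|w|^4}
    +\frac{v(v-\lambda)}{\lambda^2|w|^2}
    \,\le\, \frac{\lambda^2}{|w|^2}
    +\frac{v^2-\lambda^2}{\lambda^2|w|^2}
    \,=\, \frac{\lambda^4+y}{\lambda^2(x+y)}\,.
  \end{equation}

  Finally, $w^2=z^2-r^2$ means that $uv=n\lambda$ and
  $u^2-v^2=n^2-\lambda^2-r^2$, so
  \begin{equation*}
    xy \,=\, u^2v^2-\lambda^2(u^2-v^2)-\lambda^4 \,=\, \lambda^2r^2\,.
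  \end{equation*}
  By the choice of $\lambda$ it follows that
  $\lambda^4=2\sqrt2\,\lambda r=2\sqrt{2xy}\le2x+y$. Thus
  \eqref{eq:xy} yields $J_n^2(r)\le2/\lambda^2=r^{-2/3}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:Main}]
  Insert lemma~\ref{lm:Third} into \eqref{eq:Reduction}.
\end{proof}

\begin{remark}
  The exponent $\frac13$ can be read off from \eqref{eq:xy}, which is
  valid for every $\lambda>0$. As $x+y\ge2\lambda r$, its right hand
  side is at most $\frac{\lambda}{2r}+\frac1{\lambda^2}$. The first
  term measures the set where $|\phi'|\lesssim\lambda$, the second is
  the cost of integrating by parts, and they balance when $\lambda^3$
  is comparable to $r$. \hfill$\lozenge$
\end{remark}

We turn to the improved principle. In \cite[theorem~4.6]{GriSyl} it is
stated for $M,N\ge1$ and $|c|>2(M+N+1)$. Neither restriction is
needed.

\begin{theorem}
  \label{th:Improved}
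  Suppose that $\alpha\in l^2(-M,M)$ and $\beta\in l^2(-N,N)$ with
  integers $M,N\ge0$. Then, for every $c\in\R^2$,
  \begin{equation*}
    |\langle\alpha,T_c\beta\rangle|
    \,\le\, \frac{\sqrt{(2M+1)(2N+1)}}{|c|^{1/2}}\,
    \|\alpha\|_2\|\beta\|_2\,.
  \end{equation*}
\end{theorem}

\begin{lemma}
  \label{lm:Half}
  If $n\in\Z$ and $r\ge2|n|+1$, then $|J_n(r)|\le r^{-1/2}$.
\end{lemma}

\begin{proof}
  By symmetry we may assume $n\ge0$. Define
  \begin{equation*}
    E_k \,:=\, r^2(J_k^2+J_{k+1}^2)-(2k+1)rJ_kJ_{k+1}
    \,=\, \bigl(r^2-(k+\tfrac12)^2\bigr)J_k^2
    +\bigl(rJ_{k+1}-(k+\tfrac12)J_k\bigr)^2\,.
  \end{equation*}
  The recurrence in \eqref{eq:Identities} gives
  \begin{equation*}
    E_{k-1}-E_k
    \,=\, r(J_{k-1}-J_{k+1})\bigl(r(J_{k-1}+J_{k+1})-2kJ_k\bigr)
    +rJ_k(J_{k-1}+J_{k+1})
    \,=\, 2kJ_k^2\,,
  \end{equation*}
  and $E_k\to0$ as $k\to\infty$ because $kJ_k\to0$. Summing over
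  $k>n$, and applying the Cauchy--Schwarz inequality with the two sums
  in \eqref{eq:Identities}, we obtain
  \begin{equation*}
    \tfrac34r^2J_n^2 \,\le\, E_n \,=\, 2\sum_{k>n}kJ_k^2
    \,\le\, \sum_{k\in\Z}|k|J_k^2 \,\le\, \frac r{\sqrt2}\,.
  \end{equation*}
  Hence $rJ_n^2\le\frac{2\sqrt2}3<1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:Improved}]
  If $|c|\le(2M+1)(2N+1)$, the claim holds because $T_c$ is unitary.
  Otherwise $|c|>2(M+N)+1$, so lemma~\ref{lm:Half} applies to every
  Bessel function in \eqref{eq:Reduction}.
\end{proof}

\section{An $l^2$ corollary}
\label{sec:Corollary}
Theorem~\ref{th:Improved} gives the stability estimate for least
squares splitting in \cite[theorem~5.3]{GriSyl} under a single
hypothesis, which also admits point sources ($N_i=0$). The deduction
is that of \cite{GriSyl}.

\begin{corollary}
  Suppose that $c_1,c_2\in\R^2$ and the integers $N_1,N_2\ge0$ satisfy
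  \begin{equation*}
    \kappa^2 \,:=\, \frac{(2N_1+1)(2N_2+1)}{|c_1-c_2|} \,<\, 1\,.
  \end{equation*}
  For $j=0,1$ let $\gamma^j\in L^2(S^1)$, and let
  $(\alpha_1^j,\alpha_2^j)$ minimize
  $\|\gamma^j-T_{c_1}^*\alpha_1-T_{c_2}^*\alpha_2\|_2$ over
  $\alpha_i\in l^2(-N_i,N_i)$. Then, for $i=1,2$,
  \begin{equation*}
    \|\alpha_i^1-\alpha_i^0\|_2^2
    \,\le\, (1-\kappa^2)^{-1}\|\gamma^1-\gamma^0\|_2^2\,.
  \end{equation*}
\end{corollary}

\begin{proof}
  Let $d_i:=\alpha_i^1-\alpha_i^0$. Then $T_{c_1}^*d_1+T_{c_2}^*d_2$
  is an orthogonal projection of $\gamma^1-\gamma^0$. Since
  $T_{c_1}T_{c_2}^*=T_{c_1-c_2}$, theorem~\ref{th:Improved} shows that
  \begin{equation*}
    \|\gamma^1-\gamma^0\|_2^2
    \,\ge\, \|d_1\|_2^2+\|d_2\|_2^2-2\kappa\|d_1\|_2\|d_2\|_2
    \,\ge\, (1-\kappa^2)\|d_i\|_2^2\,. \qedhere
  \end{equation*}
\end{proof}

The other $l^2$ and $l^1$ stability results in sections~5 and~6 of
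\cite{GriSyl} rely on \cite{Lan00} and \cite{Kra06} only through the
bounds
\begin{equation*}
  |\langle\alpha,T_c\beta\rangle|
  \,\le\, |c|^{-1/3}\|\alpha\|_{l^1}\|\beta\|_{l^1}
  \qquad\text{and}\qquad
  |\langle\alpha,T_c\beta\rangle|
  \,\le\, |c|^{-1/2}\|\alpha\|_{l^1}\|\beta\|_{l^1}\,,
\end{equation*}
the second for $\alpha\in l^2(-M,M)$, $\beta\in l^2(-N,N)$ and
$|c|>2(M+N+1)$. Both follow from lemmas~\ref{lm:Third}
and~\ref{lm:Half} and the first inequality in \eqref{eq:Reduction},
which also holds for absolutely summable coefficients.

\section*{Conclusions}
The two uncertainty principles for far field translation can be
derived directly from the Fourier integral \eqref{eq:DefJ}.
\begin{itemize}
\item The principle with exponent $\frac13$, including its constant,
  follows from one integration by parts and the integral
  \eqref{eq:Integral}.
\item The principle with exponent $\frac12$ follows from the three
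  term recurrence and Parseval's identity, and it holds without a
  separation hypothesis.
\end{itemize}

\appendix
\section*{Appendix}
\section{Some elementary identities}
\label{app:Identities}

\begin{proof}[Proof of \eqref{eq:Integral}]
  With $\zeta=e^{\rmi t}$ the integral equals
  \begin{equation*}
    \frac1{2\pi\rmi}\oint_{|\zeta|=1}
    \frac{-2\,\mathrm{d}\zeta}{r\zeta^2-2z\zeta+r}\,.
  \end{equation*}
  The poles $(z\pm w)/r$ have product one, and they do not lie on the
  unit circle because $z\notin[-r,r]$. Choose the sign of $w$ so that
  $(z-w)/r$ is the pole inside. The residue there is $1/w$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Identities}]
  Substituting $t\mapsto-t$ in \eqref{eq:DefJ} shows that $J_k$ is
  real, and substituting $t\mapsto\pi-t$ shows that
  $J_{-k}=(-1)^kJ_k$. The recurrence states that the derivative of the
  periodic function $e^{\rmi(r\sin t-kt)}$ has mean zero. The two sums
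  are Parseval's identity for $e^{\rmi r\sin t}$ and for its
  derivative.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DonSta89}
D.~L. Donoho and P.~B. Stark,
Uncertainty principles and signal recovery,
\emph{SIAM J. Appl. Math.} \textbf{49} (1989), 906--931.

\bibitem{GriSyl}
R.~Griesmaier and J.~Sylvester,
Uncertainty principles for inverse source problems, far field
splitting and data completion, arXiv:1607.05678 (2016).

\bibitem{Kra06}
I.~Krasikov,
Uniform bounds for Bessel functions,
\emph{J. Appl. Anal.} \textbf{12} (2006), 83--91.

\bibitem{Kra14}
I.~Krasikov,
Some asymptotics for the Bessel functions with an explicit error term,
arXiv:1107.2007 (2011).

\bibitem{Lan00}
L.~J. Landau,
Bessel functions: monotonicity and bounds,
\emph{J. London Math. Soc. (2)} \textbf{61} (2000), 197--215.

\bibitem{Rog05}
K.~M. Rogers,
Sharp van der Corput estimates and minimal divided differences,
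\emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 3543--3550.

\bibitem{SteKev05}
A.~Stefanov and P.~G. Kevrekidis,
Asymptotic behaviour of small solutions for the discrete nonlinear
Schr\"odinger and Klein--Gordon equations,
\emph{Nonlinearity} \textbf{18} (2005), 1841--1857.

\bibitem{Sza50}
O.~Sz\'asz,
Inequalities concerning ultraspherical polynomials and Bessel
functions, \emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 256--267.

\bibitem{ThiNan51}
V.~R. Thiruvenkatachar and T.~S. Nanjundiah,
Inequalities concerning Bessel functions and orthogonal polynomials,
\emph{Proc. Indian Acad. Sci. Sect. A} \textbf{33} (1951), 373--384.

\end{thebibliography}

\end{document}
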